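\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\HE}{\mathcal{H}_E}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dla}{\langle\!\langle}
\newcommand{\dra}{\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Essential self-adjointness of first order systems]
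{A short proof of essential self-adjointness for first order systems on domains in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the completeness criterion of
G.~Nenciu and I.~Nenciu for the essential self-adjointness of symmetric, not
necessarily elliptic, first order systems. The proof uses neither the identity
of weak and strong extensions nor any approximation in the graph norm. The
boundary form of the adjoint does not change when a test function is
subtracted, so a crude local $L^2$ bound already forces it to vanish. The same
proof covers Lipschitz coefficients and measurable energy weights.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This note concerns the operator
\begin{equation}\label{E:D}
\D=E^{-1}\bigg(\frac12\sum_{j=1}^d\big(A^jD_j+D_jA^j\big)+V\bigg),
\qquad D_j=-i\partial_j,
\end{equation}
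on a domain $\Om\subset\R^d$, where $E>0$, $A^j$ and $V$ are functions with
values in the Hermitian $k\times k$ matrices. It is symmetric on
$C_0^1(\Om)^k$ for the scalar product with weight $E$, and one asks when it is
essentially self-adjoint.

For smooth coefficients on complete manifolds, the answer goes back to Wolf
\cite{Wo} and Chernoff \cite{Ch1,Ch2}. Fattorini \cite{Fa} treated $C^1$
coefficients on $\R^d$. G.~Nenciu and I.~Nenciu \cite[Theorem~2.1]{NN} proved a
criterion for $C^1$ coefficients on arbitrary domains: if $V$ is locally
bounded, it suffices that $\Om$ be complete in a metric in which the system
propagates with bounded speed. A second part of their theorem deals with
singular potentials. Both parts are restated as Theorem~\ref{T:1} below.

The earlier proofs that we know either solve the hyperbolic evolution equation,
as Chernoff does, or show that compactly supported elements of $\Dom(\D^*)$
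belong to $\Dom(\overline\D)$. In \cite{Fa,NN}, and in the later paper
\cite{NNO}, this inclusion comes from Friedrichs' theorem on weak and strong
extensions \cite{Fr}. Cowling and Martini \cite{CM}, and recently Panov
\cite{Pa} for Lipschitz coefficients, prove that the commutator with a
mollifier tends strongly to zero. The simplest argument known to us is that of
Higson and Roe \cite[Proposition~10.2.10]{HR}, stated for smooth coefficients;
see also \cite{Eb}, and \cite{vdD} for locally bounded potentials. It bounds
the commutator uniformly, and then uses weak compactness in the graph to reach
$\Dom(\overline\D)$.

Our aim is to show that this inclusion can be bypassed. We work with a single
real number, the boundary form
\[
q(\Psi)=\Im\dla\Psi,\D^*\Psi\dra_E ,
\]
whose vanishing is equivalent to essential self-adjointness. Completeness
reduces the problem to compactly supported $\Psi$. For such $\Psi$, exchanging
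the variables in one double integral gives $|q(\Psi)|\le C\|\Psi\|^2$. But $q$
does not see test functions, so
\[
|q(\Psi)|=|q(\Psi-\Phi)|\le C\|\Psi-\Phi\|^2,
\]
and the right side can be made as small as we please. Thus density in $L^2$
takes the place of density in the graph norm. The proof needs no convergence of
commutators, no weak compactness, no deficiency spaces, no smoothing of the
distance function, no Kato--Rellich theorem and no reduction to $E=1$. The two
parts of the theorem are obtained side by side.

Several ingredients are borrowed. The cut-off method is Gaffney's \cite{Ga},
and Lesch \cite{Le} applies Lipschitz cut-offs to the boundary form of systems
on the line. The kernel in \eqref{E:sym} is the leading part of Friedrichs'
commutator \cite{Fr}, and similar symmetrizations are familiar from energy
balances for weak solutions \cite{DR}. That a bounded commutator can be enough
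is the idea of \cite{FL,HR}, and a uniform bound combined with density is also
the usual way to finish the proof of Friedrichs' lemma. Our contribution is to
apply the bound and the density to $q$ itself, where the test function drops
out exactly.

Section~\ref{S:2} contains the theorem and its complete proof.
Section~\ref{S:3} records what the same proof gives under weaker hypotheses,
and Section~\ref{S:4} applies this to Maxwell's equations.

We close with two remarks. First, besides elementary facts on adjoints and
mollifiers, we quote only two textbook results: closed balls in a complete
Riemannian manifold are compact (Hopf--Rinow), and a locally Lipschitz function
is differentiable almost everywhere, its pointwise gradient being its weak
gradient (Rademacher). Second, unlike Friedrichs' theorem, the argument does
not exhibit a sequence converging in the graph norm. Theorem~\ref{T:1} does not
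require one.

\section{The main result}\label{S:2}

Let $\Om\subset\R^d$ be open and connected. Let $E,A^1,\dots,A^d,V$ take values
in the Hermitian $k\times k$ matrices, with
\begin{equation}\label{E:hyp}
E,A^j\in C^1(\Om),\qquad E>0,\qquad V\in L^2_\loc(\Om).
\end{equation}
The scalar product $\langle\cdot,\cdot\rangle$ of $\C^k$ is linear in the
second entry. We write $\dla\cdot,\cdot\dra$ and $\|\cdot\|$ for the scalar
product and norm of $L^2(\Om)^k$. The space $\HE\subset L^2_\loc(\Om)^k$ is the
weighted $L^2$ space with scalar product
\[
\dla\Phi,\Psi\dra_E=\int_\Om\langle\Phi,E\Psi\rangle\,dx .
\]
We regard \eqref{E:D} as a symmetric operator in $\HE$ with domain
$C_0^1(\Om)^k$, and write $\D=\D_0+\V$ with $\V=E^{-1}V$. The velocity matrix
of \cite{NN} is
\[
M_{jl}=\Tr\big(E^{-1/2}A^jE^{-1}A^lE^{-1/2}\big),\qquad 1\le j,l\le d .
\]

\begin{theorem}[{\cite[Theorem~2.1]{NN}}]\label{T:1}
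Assume \eqref{E:hyp}. Suppose that $M\le\Mh$ on $\Om$, where $\Mh$ is a smooth,
real, positive definite $d\times d$ matrix function for which the metric
$ds^2=\sum_{j,l}(\Mh^{-1})_{jl}\,dx_j\,dx_l$ on $\Om$ is complete. Then $\D$ is
essentially self-adjoint in each of the following cases:
\begin{itemize}
\item[i.] $V\in L^\infty_\loc(\Om)$;
\item[ii.] $V=V_1+V_2$ with Hermitian $V_1,V_2\in L^2_\loc(\Om)$, and
$\D_0+\V_1+\chi_K\V_2$ is essentially self-adjoint for every compact
$K\subset\Om$.
\end{itemize}
\end{theorem}

We first describe the adjoint. For $\Psi\in L^2_\loc(\Om)^k$ consider the
distribution
\begin{equation}\label{E:L}
L\Psi=-i\sum_{j=1}^d\partial_j(A^j\Psi)+W\Psi,
\qquad W=V+\frac i2\sum_{j=1}^d\partial_jA^j .
\end{equation}
On $C_0^1(\Om)^k$ we have $L=E\D$, and $L$ is formally symmetric. So, by the
definition of the adjoint, $\Dom(\D^*)$ consists of those $\Psi\in\HE$ for
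which $L\Psi$ is a function with $E^{-1}L\Psi\in\HE$, and $\D^*\Psi=E^{-1}L\Psi$.
In particular, a compactly supported $\Psi$ lies in $\Dom(\D^*)$ exactly when
$\Psi$ and $L\Psi$ lie in $L^2(\Om)^k$. For $\Psi\in\Dom(\D^*)$ put
\[
q(\Psi)=\Im\dla\Psi,\D^*\Psi\dra_E=\Im\int_\Om\langle\Psi,L\Psi\rangle\,dx .
\]
By polarization, $q\equiv0$ means that $\D^*$ is symmetric, that is,
$\D^*\subset\D^{**}=\overline\D$. The reverse inclusion always holds, and hence
\begin{equation}\label{E:crit}
\D\text{ is essentially self-adjoint}\iff q\equiv0 .
\end{equation}
Moreover,
\begin{equation}\label{E:inv}
q(\Psi-\Phi)=q(\Psi)\qquad\text{for all }\Psi\in\Dom(\D^*),\ \Phi\in C_0^1(\Om)^k,
\end{equation}
because $\dla\Phi,\D\Phi\dra_E$ is real and the two cross terms
$\dla\Psi,\D\Phi\dra_E$ and $\dla\Phi,\D^*\Psi\dra_E$ are complex conjugates.

Completeness enters only through the next lemma. For $\xi\in\R^d$ we set
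$\sigma(\xi)=\sum_j\xi_jA^j$.

\begin{lemma}\label{L:1}
Under the hypotheses of Theorem~\ref{T:1} there is a locally Lipschitz function
$r:\Om\to[0,\infty)$ such that
\begin{equation}\label{E:r}
\{r\le R\}\text{ is compact for every }R,\qquad
-E\le\sigma(\nabla r)\le E\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the Riemannian distance from a fixed point. Its sublevel sets are
compact by the Hopf--Rinow theorem. Comparison with the lengths of straight
segments shows that $r$ is locally Lipschitz and that, wherever it is
differentiable, $|v\cdot\nabla r|^2\le v\cdot\Mh^{-1}v$ for all $v\in\R^d$.
Taking $v=\Mh\nabla r$, we find that the Hermitian matrix
$S=E^{-1/2}\sigma(\nabla r)E^{-1/2}$ satisfies
\[
\Tr S^2=\nabla r\cdot M\nabla r\le\nabla r\cdot\Mh\nabla r\le1\quad\text{a.e.}
\]
Hence $-1\le S\le1$ almost everywhere.
\end{proof}

The following rough bound is the only local estimate we need.

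\begin{lemma}\label{L:2}
Let $V\in L^\infty_\loc(\Om)$ and let $K\subset\Om$ be compact. There is
$C_K<\infty$ such that $|q(\Psi)|\le C_K\|\Psi\|^2$ for all $\Psi\in\Dom(\D^*)$
supported in $K$.
\end{lemma}

\begin{proof}
Extend $\Psi$ and $A^j\Psi$ by zero to $\R^d$. Since $W$ is bounded on $K$,
\eqref{E:L} shows that $F=\sum_j\partial_j(A^j\Psi)$ is in $L^2$, and
\[
q(\Psi)=-\Re\dla\Psi,F\dra+\Im\dla\Psi,W\Psi\dra .
\]
Only the first term needs attention. Take a real, even
$\rho\in C_0^\infty(\R^d)$ with integral $1$, and let
$\rho_\eps(z)=\eps^{-d}\rho(z/\eps)$. Then
\[
\dla\Psi,\rho_\eps*F\dra=\sum_j\iint_{K\times K}(\partial_j\rho_\eps)(x-y)\,
\big\langle\Psi(x),A^j(y)\Psi(y)\big\rangle\,dx\,dy .
\]
Add to this identity its complex conjugate, with $x$ and $y$ exchanged in the
integral. As $\partial_j\rho_\eps$ is odd and $A^j$ is Hermitian, the result is
\begin{equation}\label{E:sym}
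2\Re\dla\Psi,\rho_\eps*F\dra=\sum_j\iint_{K\times K}(\partial_j\rho_\eps)(x-y)\,
\big\langle\Psi(x),\big(A^j(y)-A^j(x)\big)\Psi(y)\big\rangle\,dx\,dy .
\end{equation}
Let $\Lambda$ be the sum of the Lipschitz constants of the $A^j$ on $K$. Using
$2|\Psi(x)||\Psi(y)|\le|\Psi(x)|^2+|\Psi(y)|^2$, we bound the absolute value of
\eqref{E:sym} by
\[
\Lambda\|\Psi\|^2\int_{\R^d}|z|\,|\nabla\rho_\eps(z)|\,dz .
\]
The last integral does not depend on $\eps$, and $\rho_\eps*F\to F$ in $L^2$ as
$\eps\to0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
By \eqref{E:crit}, we have to show that $q(\Psi)=0$ for every
$\Psi\in\Dom(\D^*)$.

\medskip\noindent
\textit{Step 1. Reduction to compact support.}
With $r$ from Lemma~\ref{L:1} and $R>0$, let $g=\max(1-r/R,0)$. This is a
compactly supported Lipschitz function, and
$\nabla g=-R^{-1}\chi_{\{r<R\}}\nabla r$ almost everywhere. We have
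\[
L(g\Psi)=g\,L\Psi-i\sigma(\nabla g)\Psi .
\]
Indeed, this is the Leibniz rule for smooth $g$, and it extends to our $g$
because the mollifications of $g$ converge uniformly and their gradients
converge in $L^2$. Thus $g\Psi\in\Dom(\D^*)$, and
\[
q(g\Psi)=\Im\int_\Om g^2\langle\Psi,L\Psi\rangle\,dx
-\int_\Om g\,\big\langle\Psi,\sigma(\nabla g)\Psi\big\rangle\,dx .
\]
As $R\to\infty$, the first term tends to $q(\Psi)$ by dominated convergence.
By \eqref{E:r}, the second is at most $R^{-1}\dla\Psi,\Psi\dra_E$ in absolute
value. So $q(g\Psi)\to q(\Psi)$, and we may assume from now on that $\Psi$ has
compact support.

\medskip\noindent
\textit{Step 2. Case i.}
Choose an open set $U\supset\supp\Psi$ whose closure $K$ is a compact subset of
$\Om$. By \eqref{E:inv} and Lemma~\ref{L:2},
\[
|q(\Psi)|=|q(\Psi-\Phi)|\le C_K\|\Psi-\Phi\|^2
\qquad\text{for all }\Phi\in C_0^1(U)^k .
\]
Since $C_0^1(U)^k$ is dense in $L^2(U)^k$, we get $q(\Psi)=0$.

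\medskip\noindent
\textit{Step 3. Case ii.}
Let $K=\supp\Psi$ and $\D_K=\D_0+\V_1+\chi_K\V_2$. Replacing $V$ by
$V_1+\chi_KV_2$ does not change $L\Psi$. Hence $\Psi\in\Dom(\D_K^*)$ and
$\D_K^*\Psi=\D^*\Psi$. By hypothesis $\D_K^*$ is self-adjoint, so $q(\Psi)=0$.
\end{proof}

\section{Consequences}\label{S:3}

We never differentiated $E$, and we used the metric only to produce $r$. The
proof therefore gives somewhat more.

\begin{corollary}\label{C:1}
Let the $A^j$ be locally Lipschitz, let $V\in L^2_\loc(\Om)$, and let $E>0$ be
measurable with $E,E^{-1}\in L^\infty_\loc(\Om)$, all of them Hermitian. If
some locally Lipschitz $r:\Om\to[0,\infty)$ satisfies \eqref{E:r}, then $\D$ is
essentially self-adjoint in cases \textup{i} and \textup{ii} of
Theorem~\ref{T:1}.
\end{corollary}

\begin{proof}
The conclusion of Lemma~\ref{L:1} is now a hypothesis. The rest of
Section~\ref{S:2} uses only that the $A^j$ are Lipschitz on compact sets, and
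that the norms of $\HE$ and $L^2$ are equivalent for functions supported in a
fixed compact set.
\end{proof}

For smooth coefficients, a condition of the type \eqref{E:r} is the notion of
completeness used in \cite{HR,Eb}. Systems on the line with much rougher
weights are treated in \cite{Le}.

\section{An application to wave propagation}\label{S:4}

Corollary~\ref{C:1} extends the confinement criterion for Maxwell's equations
in \cite[Section~4]{NN} to discontinuous media.

\begin{example}[Maxwell's equations]
Let $\Om\subset\R^3$ be a bounded domain and
$\delta(x)=\operatorname{dist}(x,\partial\Om)$. Let the permittivity $\epsilon$
and the permeability $\mu$ be positive measurable functions, locally bounded
together with their reciprocals. For $\Psi=(\mathcal E,\mathcal H)$, the
equations
\[
\epsilon\,\partial_t\mathcal E=\nabla\times\mathcal H,\qquad
\mu\,\partial_t\mathcal H=-\nabla\times\mathcal E
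\]
take the form $i\partial_t\Psi=\D\Psi$, with $V=0$,
$E(e,h)=(\epsilon e,\mu h)$ and $\sigma(\xi)(e,h)=(-\xi\times h,\xi\times e)$.
Let $c=(\epsilon\mu)^{-1/2}$ be the local speed of light. For $z=(e,h)\in\C^6$,
\[
|\langle z,\sigma(\xi)z\rangle|\le2|\xi|\,|e|\,|h|\le c\,|\xi|\,\langle z,Ez\rangle .
\]
Suppose that $c\le b(\delta)$ almost everywhere, where
$b:(0,\infty)\to(0,\infty)$ is continuous and $\int_0^1dt/b(t)=\infty$. Since
$|\nabla\delta|\le1$ almost everywhere, the function
\[
r(x)=\int_{\delta(x)}^{\max\delta}\frac{dt}{b(t)}
\]
satisfies \eqref{E:r}. Hence $\D$ is essentially self-adjoint, and the
electromagnetic energy stays in $\Om$ without any boundary condition.
\end{example}

\end{document}
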